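\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Subcritical threshold solutions for energy-critical NLS]{A short proof of the classification of subcritical threshold solutions for energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of nonradial subcritical threshold solutions of the focusing energy-critical NLS on $\R^d$, $d\geq5$: every such solution is global, and it either scatters in both time directions or equals $W^-$ up to symmetries. The starting points are the scattering theorem of Killip and Visan and the known properties of $W^-$. From there we need no profile decomposition, no modulation equations and no virial or Morawetz estimate. The key step is a Lipschitz bound in $L^2+\dot H^1$, with the sharp exponential rate, for the flow near the ground state.
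\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the focusing energy-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=-F(u),\qquad u(0)=u_0\in\dot H^1(\R^d),\qquad F(u)=|u|^pu,\quad p=\frac4{d-2}.
\end{equation}
A solution is a function $u\in C(I;\dot H^1)$ which satisfies the Duhamel formula and whose scattering size
\[
S_J(u):=\int_J\int_{\R^d}|u|^{\frac{2(d+2)}{d-2}}\,dx\,dt
\]
is finite for every compact $J\subset I$. We always take the lifespan $I$ maximal. Solutions conserve the energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx-\frac1{2^*}\int|u|^{2^*}dx,\qquad 2^*=\frac{2d}{d-2}.
\]
Let $G$ be the group of transformations
\begin{equation}\label{group}
(gf)(x)=e^{i\theta}\mu^{-\frac{d-2}2}f\Big(\frac{x-x_0}{\mu}\Big),\qquad(\theta,\mu,x_0)\in\R\times(0,\infty)\times\R^d.
\end{equation}
If $u$ is a solution, so are $g\,u(t_0+\mu^{-2}t)$ and its time reversal $g\,\overline{u(t_0-\mu^{-2}t)}$. We say that these equal $u$ \emph{up to symmetries}. The symmetries preserve the $\dot H^1$ norm, the energy and the scattering size.

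The ground state
\[
W(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad-\Delta W=W^{p+1},
\]
is a stationary solution. The linearization of \eqref{nls} at $W$ is
\begin{equation}\label{lin}
i\partial_th=Lh,\qquad L=-\Delta-V,\qquad Vh=W^p\big((p+1)\re h+i\im h\big).
\end{equation}

We first recall what happens below the ground state.

\begin{theorem}[Killip--Visan {\cite[Corollary 1.8]{KV}}]\label{kv}
Let $d\geq5$, and let $u$ be a solution of \eqref{nls} with lifespan $I$. If $\sup_{t\in I}\|\nabla u(t)\|_{L^2}<\|\nabla W\|_{L^2}$, then $S_I(u)<\infty$.
\end{theorem}

\emph{Remark.} Scattering below the ground state is due to Kenig and Merle \cite{KM} for radial data and $d=3,4,5$. For general data see Dodson \cite{Do} when $d=4$, and the preprints \cite{SZ2,CH} when $d=3$. It matters for us that Theorem \ref{kv} has no hypothesis on $E(u)$.\vspace{2mm}

Next we turn to the energy level of the ground state. We call $u$ a \emph{subcritical threshold solution} if
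\begin{equation}\label{subcr}
E(u_0)=E(W),\qquad\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}.
\end{equation}
One such solution does not scatter forward in time.

\begin{theorem}[The solution $W^-$, \cite{DM,LZ}]\label{wminus}
Let $d\geq3$. There exist $e_0>0$, a Schwartz function $Y\neq0$ with $LY=ie_0Y$, and a global radial subcritical threshold solution $W^-$, such that $U(t):=\overline{W^-(-t)}$ satisfies
\begin{gather}
\|U(t)-W-e^{e_0t}Y\|_{\dot H^1}=o(e^{e_0t})\quad\text{as }t\to-\infty,\label{Uasym}\\
S_{[0,\infty)}(U)<\infty.\label{Uscat}
\end{gather}
\end{theorem}

\emph{Remark.} For $d=3,4,5$ see Duyckaerts and Merle \cite[Theorem 1, Lemma 5.1 and Section 6]{DM}. For $d\geq6$ see Li and Zhang \cite[Theorem 1.3, Lemma 2.2 and Section 3]{LZ}. Our $Y$ is a nonzero real multiple of their $\mathcal Y_-$, and \eqref{Uasym} is the expansion from which $W^-$ is constructed.\vspace{2mm}

The same papers classify the radial threshold solutions; see also \cite{CFR}. Our purpose is to give a short proof of the nonradial classification, which is the main theorem of Su and Zhao \cite{SZ}.

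\begin{theorem}\label{main}
Let $d\geq5$, and let $u$ be a solution of \eqref{nls} satisfying \eqref{subcr}. Then $u$ is global. Moreover, either $u$ scatters in both time directions, or $u=W^-$ up to symmetries.
\end{theorem}

\emph{Remark.} Ma, Miao, Murphy and Zheng \cite{MMMZ} proved the analogue for $d=4$. They also point out gaps in \cite{SZ} and outline a treatment of $d\geq5$ in an appendix. The case $d=3$ is the subject of a recent preprint of Chen and Wang \cite{ChW}. Our argument uses $d\geq5$ only through Theorem \ref{kv}.\vspace{2mm}

The proofs in \cite{SZ,MMMZ,ChW} follow the framework of \cite{DM}. A profile decomposition shows that a nonscattering solution is almost periodic. A virial or Morawetz estimate then brings it close to the orbit of $W$ along a sequence of times. Modulation analysis leads to exponential convergence to one ground state, and a uniqueness argument identifies the solution with $W^-$.

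Our road map has two steps. First, Theorem \ref{kv} already says that a nonscattering solution comes arbitrarily close to the orbit of $W$. Second, a subcritical threshold solution which passes very close to $W$ leaves along $U$, in at least one time direction (Theorem \ref{shadow}). Since $U$ scatters, the times at which our solution leaves stay in a compact part of its lifespan. Passing to the limit, we find that the solution equals $U$ up to symmetries. Global existence comes out at the end.

Two choices keep the second step short. We start at a time of close approach and move \emph{away} from $W$, so the symmetry parameters can be fixed once and only upper bounds on growth are needed. We also measure differences of solutions in $L^2+\dot H^1$. There the flow is Lipschitz in every dimension, and conservation of energy recovers the $\dot H^1$ norm.\vspace{2mm}

\emph{Remark.} Besides the classical facts recalled in Section 2, we quote only Theorems \ref{kv} and \ref{wminus}. Their proofs use concentration compactness and virial arguments, and the earlier treatments of Theorem \ref{main} also build on them. We use neither the radial classification nor the uniqueness of solutions which converge exponentially to $W$.\vspace{2mm}

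\emph{Remark.} Several ideas come from earlier work. The closest is \cite{ChW}, where limits of exits from a neighborhood of $W$ are identified with the special solution by modulation and a weighted comparison, and solutions which never exit are treated in a further step. The use of \eqref{Uscat} to control exits appears in \cite{MMMZ,ChW}. Ejection along the growing mode is due to Nakanishi and Schlag \cite{NS}; see \cite{NR} for \eqref{nls}, and \cite{DM2} for a related analysis just below the threshold. Theorem \ref{shadow} is in the spirit of the inclination lemma of Palis \cite{Pa}. Estimating differences in a weaker norm is a standard device \cite{Ka,TV}.\vspace{2mm}

\textbf{Organization of this paper:} Section 2 contains the preliminaries and two lemmas on the linearized equation. In Section 3 we compare two threshold solutions near $W$. In Section 4 we show that solutions leave $W$ along $U$. Section 5 proves Theorem \ref{main}, and Section 6 (Appendix) proves the two linear lemmas.

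\section{Preliminaries and the linearized flow}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $d$. All function spaces are regarded as real vector spaces. We set $\langle f,g\rangle=\re\int f\bar g\,dx$. The symbols $\|f\|$, $(f,g)$, $\perp$ and $\dist$ refer to $\dot H^1$, so that $(f,g)=\langle\nabla f,\nabla g\rangle$. Let
\[
B_\rho=\{f\in\dot H^1:\|f-W\|\leq\rho\},\qquad\alpha=\min\{p,1\}.
\]

We recall three known results.

\begin{lemma}[Cauchy theory, \cite{CW,TV}; see {\cite[Theorem 1.3, Lemma 1.4]{KV}}]\label{cauchy}
\leavevmode

(a) Every $u_0\in\dot H^1$ generates a unique solution $u$, and its lifespan $I$ is open. If $S_I(u)<\infty$, then $I=\R$ and $u$ scatters in both directions: $\|u(t)-e^{it\Delta}u_\pm\|\to0$ as $t\to\pm\infty$ for some $u_\pm\in\dot H^1$.

(b) Let $w$ be a solution defined on a possibly unbounded interval $J\ni0$, with $\sup_J\|w\|+S_J(w)<\infty$. If $u_n$ are solutions with $u_n(0)\to w(0)$ in $\dot H^1$, then $u_n$ is defined on $J$ for large $n$, and $\sup_J\|u_n-w\|+S_J(u_n-w)\to0$.
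\end{lemma}

\begin{lemma}[Variational characterization, \cite{Au,Ta,Li}; see {\cite[Section 4]{KV2}}]\label{var}
If $E(f)=E(W)$ and $\|f\|=\|W\|$, then $f\in GW$. If $E(f_n)=E(W)$ and $\|f_n\|\to\|W\|$, then $\dist(f_n,GW)\to0$.
\end{lemma}

Indeed, the hypotheses make $f$ an optimizer, and $f_n$ an optimizing sequence, for the sharp Sobolev inequality. Since the elements of $GW$ are stationary, uniqueness shows that a subcritical threshold solution satisfies
\begin{equation}\label{trap}
\|u(t)\|<\|W\|,\quad\text{and hence}\quad(u(t)-W,W)<0,\qquad\text{for all }t\in I.
\end{equation}

Put $W_1=\frac{d-2}2W+x\cdot\nabla W$ and
\[
Z=\operatorname{span}_\R\{iW,W_1,\partial_1W,\dots,\partial_dW\},\qquad Q(f)=\langle Lf,f\rangle=\|f\|^2-\langle Vf,f\rangle.
\]
The space $Z$ is tangent to the orbit $GW$ at $W$. Therefore $LZ=0$ and $Z\perp W$.

\begin{lemma}[Nondegeneracy, \cite{Rey,BE}]\label{nondeg}
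The eigenvalue problem $-\Delta\phi=\nu W^p\phi$ for real $\phi\in\dot H^1$ has discrete spectrum. Its two lowest eigenvalues are $1$ and $p+1$, with eigenspaces $\R W$ and $\operatorname{span}\{W_1,\partial_1W,\dots,\partial_dW\}$.
\end{lemma}

Applying this to $\re f$ and $\im f$ gives $Q(f)\gtrsim\|f\|^2$ when $f$ is orthogonal to $W$ and $Z$. Since $LZ=0$, it follows that
\begin{equation}\label{pos}
Q(f)\gtrsim\dist(f,Z)^2\qquad\text{whenever }f\perp W.
\end{equation}

We now introduce the space
\[
X=L^2+\dot H^1,\qquad\|f\|_X=\inf\{\|f_0\|_{L^2}+\|f_1\|:f=f_0+f_1\}.
\]
Clearly $\|f\|_X\leq\|f\|$. By Sobolev embedding, $\langle\,\cdot\,,\phi\rangle$ is bounded on $X$ if $\phi\in L^2\cap L^{\frac{2d}{d+2}}$. In particular, $(\,\cdot\,,W)=\langle\,\cdot\,,W^{p+1}\rangle$ is bounded on $X$. Since $W^{p/2}\in L^\infty\cap L^d$, we also have
\begin{equation}\label{VX}
\|Vf\|_{L^2}\lesssim\|f\|_X,\qquad\langle Vf,f\rangle\lesssim\|f\|_X^2.
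\end{equation}

\begin{lemma}[Strichartz estimate in $X$]\label{stri}
If $h\in C([0,1];\dot H^1)$ solves $(i\partial_t+\Delta+V)h=R$, then, with all norms taken over $0\leq t\leq1$,
\[
\|h\|_{L^\infty_tX}+\|h\|_{L^2_tL^{2^*}_x}\lesssim\|h(0)\|_X+\|R\|_{L^2_tL^{2d/(d+2)}_x}.
\]
\end{lemma}

\emph{Proof:} Write the Duhamel formula for $e^{it\Delta}$ with source $R-Vh$. Apply the endpoint Strichartz estimates \cite{KT} to the source and to the $L^2$ part of $h(0)$, and Sobolev embedding to the $\dot H^1$ part of $h(0)$. For $0\leq t\leq1$ this gives
\[
\|h(t)\|_X+\|h\|_{L^2([0,t];L^{2^*})}\lesssim\|h(0)\|_X+\|R\|_{L^2_tL^{2d/(d+2)}_x}+\int_0^t\|Vh(s)\|_{L^2}\,ds.
\]
Now use \eqref{VX} and Gronwall's inequality.\qed\vspace{2mm}

The operator $V$ is bounded on each of $L^2$, $H^2$, $\dot H^1$ and $X$. So \eqref{lin} defines a strongly continuous group $\Phi(t)$ on each of these spaces. Since $L$ commutes with complex conjugation,
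\begin{equation}\label{modes}
\Phi(t)Y=e^{e_0t}Y,\qquad\Phi(t)\bar Y=e^{-e_0t}\bar Y,\qquad\Phi(t)z=z\quad(z\in Z).
\end{equation}
The next two lemmas describe the role of the growing mode $Y$. They are proved in the Appendix. The first is a nonradial form of a coercivity estimate from \cite[Section 5]{DM}.

\begin{lemma}\label{coer}
We have $(Y,W)<0$ and $\langle Y,L\bar Y\rangle\neq0$. Define $\lambda(f)=\langle f,L\bar Y\rangle/\langle Y,L\bar Y\rangle$. Then
\[
\dist(f,Z)\lesssim|Q(f)|^{1/2}+|\lambda(f)|+|\lambda(\bar f)|\qquad\text{for all }f\in\dot H^1.
\]
\end{lemma}

\begin{lemma}\label{growth}
For $t\geq0$ and $f\in X$,
\[
\|\Phi(t)f-e^{e_0t}\lambda(f)Y\|_X\lesssim(1+t)\|f\|_X.
\]
In particular, there is $M\geq1$ such that $\|\Phi(t)f\|_X\leq Me^{e_0t}\|f\|_X$.
\end{lemma}

\section{Comparison of threshold solutions near $W$}
In this section we show that two threshold solutions near $W$ separate no faster than the linearized flow allows.

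\begin{theorem}\label{compare}
There exist $\eta>0$ and $K\geq1$ with the following property. Let $u,w$ be solutions with energy $E(W)$ and $u(0),w(0)\in B_\eps$. Let $N\geq0$ be an integer with $\eps e^{e_0N}\leq\eta$. Then $u,w$ are defined on $[0,N]$, and $h=u-w$ satisfies
\begin{gather}
u(N),\,w(N)\in B_{K\eps e^{e_0N}},\label{c1}\\
\|h(N)\|_X\leq2Me^{e_0N}\|h(0)\|_X,\label{c2}\\
\|h(N)-\Phi(N)h(0)\|_X\lesssim(\eps e^{e_0N})^\alpha e^{e_0N}\|h(0)\|_X.\label{c3}
\end{gather}
\end{theorem}

Only one estimate on the nonlinearity is needed. Let $F'$ be the real differential of $F$, so that $V=F'(W)$. We have $|F'(z)-F'(\zeta)|\lesssim(|z|+|\zeta|)^{p-\alpha}|z-\zeta|^\alpha$, and $pd/2=2^*$. Thus $\|F'(f)-F'(W)\|_{L^{d/2}}\lesssim\rho^\alpha$ for $f\in B_\rho$, $\rho\leq1$. Integrating along a segment, we obtain
\begin{equation}\label{Fest}
\|F(f)-F(g)-V(f-g)\|_{L^{2d/(d+2)}}\lesssim\rho^\alpha\|f-g\|_{L^{2^*}}\qquad(f,g\in B_\rho,\ \rho\leq1).
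\end{equation}

The first lemma recovers the $\dot H^1$ norm from the $X$ norm. We write $E'(g)=-\Delta g-F(g)\in\dot H^{-1}$.

\begin{lemma}\label{energy}
There exist $\rho_0\in(0,1]$ and $C_0\geq1$ such that, if $f,g\in B_{\rho_0}$ and $E(f)=E(g)=E(W)$, then
\begin{gather}
\|f-g\|^2\lesssim\|f-g\|_X^2+|\langle E'(g),f-g\rangle|,\label{e1}\\
\|f-W\|\leq C_0\|f-W\|_X,\qquad|Q(f-W)|\lesssim\|f-W\|^{2+\alpha}.\label{e2}
\end{gather}
\end{lemma}

\emph{Proof:} Let $f,g\in B_\rho$ with $\rho\leq1$, and put $h=f-g$. By \eqref{Fest},
\[
0=E(f)-E(g)=\int_0^1\langle E'(g+sh),h\rangle\,ds=\langle E'(g),h\rangle+\tfrac12Q(h)+O(\rho^\alpha\|h\|^2).
\]
By \eqref{VX}, $Q(h)=\|h\|^2-O(\|h\|_X^2)$. This gives \eqref{e1} when $\rho_0$ is small. For \eqref{e2}, take $g=W$ and $\rho=\|f-W\|$, and use $E'(W)=0$.\qed\vspace{2mm}

The second lemma treats one unit of time.

\begin{lemma}\label{unit}
There exists $\rho_1\in(0,\rho_0]$ with the following property. Let $u,w$ be solutions with energy $E(W)$ and $u(0),w(0)\in B_\rho$, where $\rho\leq\rho_1$. Then $u,w$ are defined on $[0,1]$ and stay in $B_{\rho_0}$ there, and $h=u-w$ satisfies
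\[
\|h(1)-\Phi(1)h(0)\|_X\lesssim\rho^\alpha\|h(0)\|_X.
\]
\end{lemma}

\emph{Proof:} Apply Lemma \ref{cauchy}(b) to the solution $W$ on $[0,1]$. If $\rho_1$ is small, then $u,w$ are defined on $[0,1]$, and
\[
r:=\sup_{0\leq t\leq1}\max\{\|u(t)-W\|,\|w(t)-W\|\}
\]
is as small as we wish; in particular $r\leq\rho_0$. The difference solves $(i\partial_t+\Delta+V)h=R$ with $R=Vh-F(u)+F(w)$. By \eqref{Fest},
\[
\|R\|_{L^2_tL^{2d/(d+2)}_x}\lesssim r^\alpha\|h\|_{L^2_tL^{2^*}_x}.
\]
The right side is finite because $h\in C([0,1];\dot H^1)$. As $r$ is small, it can be absorbed in Lemma \ref{stri}, which gives
\begin{equation}\label{lip}
\|h\|_{L^\infty_tX}+\|h\|_{L^2_tL^{2^*}_x}\lesssim\|h(0)\|_X.
\end{equation}
Next apply Lemma \ref{stri} to $h(t)-\Phi(t)h(0)$, which has zero data and the same source. We get
\[
\|h(1)-\Phi(1)h(0)\|_X\lesssim r^\alpha\|h(0)\|_X.
\]
Finally, \eqref{lip} also holds for the pairs $(u,W)$ and $(w,W)$. Together with \eqref{e2}, this shows that $r\lesssim\rho$.\qed\vspace{2mm}

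\emph{Proof of Theorem \ref{compare}:} Set $K=2MC_0$, and let $\eta$ be small, with $K\eta\leq\rho_1$. We prove \eqref{c1} and \eqref{c2} by induction on $N$, for all pairs $(u,w)$ at once, and obtain \eqref{c3} on the way. The case $N=0$ is trivial.

Suppose that \eqref{c1} and \eqref{c2} hold at the times $j=0,\dots,N-1$. Then Lemma \ref{unit} applies on each interval $[j,j+1]$ with $\rho=K\eps e^{e_0j}$. In particular $u,w$ are defined on $[0,N]$, and $u(N),w(N)\in B_{\rho_0}$. Write
\[
h(N)-\Phi(N)h(0)=\sum_{j=0}^{N-1}\Phi(N-1-j)\big[h(j+1)-\Phi(1)h(j)\big].
\]
By Lemma \ref{growth}, Lemma \ref{unit} and the induction hypothesis, the $X$ norm of this sum is
\[
\lesssim\sum_{j=0}^{N-1}e^{e_0(N-j)}(\eps e^{e_0j})^\alpha e^{e_0j}\|h(0)\|_X\lesssim(\eps e^{e_0N})^\alpha e^{e_0N}\|h(0)\|_X.
\]
This is \eqref{c3}, with a constant independent of $N$ and $\eta$. For small $\eta$, \eqref{c3} and Lemma \ref{growth} give \eqref{c2}. Applying \eqref{c2} to the pairs $(u,W)$ and $(w,W)$ and using \eqref{e2}, we obtain \eqref{c1}.\qed

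\section{Leaving $W$ along $U$}
The following theorem is the key to the classification.

\begin{theorem}\label{shadow}
Let $u_n$ be subcritical threshold solutions with $\|u_n(0)\|\to\|W\|$. After passing to a subsequence, and possibly replacing every $u_n$ by $\overline{u_n(-t)}$, there exist $g_n\in G$, times $s_n$ in the lifespan of $u_n$, and $\tau\in\R$ such that
\[
g_nu_n(s_n)\to U(\tau)\quad\text{in }\dot H^1.
\]
\end{theorem}

\emph{Proof:} The conclusion is unchanged if we rotate the phase of each $u_n$, rescale it or translate it in space. The proof has three steps.\vspace{2mm}

\emph{Step 1 (the growing mode is present):} By Lemma \ref{var} and \eqref{subcr}, $0<\dist(u_n(0),GW)\to0$. After applying a symmetry to $u_n$, we may assume that
\[
u_n(0)=W+v_n,\qquad\eps_n:=\|v_n\|\leq2\dist(u_n(0),GW).
\]
Let $z_n$ be the orthogonal projection of $v_n$ onto $Z$. Since $Z$ is tangent to $GW$ at $W$, we have $\dist(W+z_n,GW)=o(\eps_n)$. Therefore
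\[
\tfrac12\eps_n\leq\dist(W+v_n,GW)\leq\dist(v_n,Z)+o(\eps_n).
\]
By \eqref{e2}, $Q(v_n)=o(\eps_n^2)$. So Lemma \ref{coer} gives $|\lambda(v_n)|+|\lambda(\bar v_n)|\gtrsim\eps_n$ for large $n$. Time reversal replaces $v_n$ by $\bar v_n$. Hence, after passing to a subsequence and reversing time if necessary,
\[
\lambda(v_n)/\eps_n\to a,\qquad0<|a|\lesssim1.
\]

\emph{Step 2 (comparison with $U$ at a fixed time):} Fix an integer $m\geq0$. By \eqref{c3} with $w=W$, we have $\|u_n(m)-W-\Phi(m)v_n\|_X=o(\eps_n)$ as $n\to\infty$. Lemma \ref{growth} then gives
\begin{equation}\label{first}
\limsup_{n\to\infty}\eps_n^{-1}\|u_n(m)-W-a\eps_ne^{e_0m}Y\|_X\lesssim1+m.
\end{equation}
The functional $(\,\cdot\,,W)$ is bounded on $X$, and $(u_n(m)-W,W)<0$ by \eqref{trap}. So \eqref{first} implies $a\,(Y,W)\,e^{e_0m}\leq C(1+m)$ for every $m$. Since $(Y,W)<0$ and $a\neq0$, we conclude that $a>0$.

We may thus define $\tau_n\to-\infty$ by $e^{e_0\tau_n}=a\eps_n$, and set $w_n(t)=U(\tau_n+t)$. By \eqref{Uasym},
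\[
\|w_n(m)-W-a\eps_ne^{e_0m}Y\|=o(\eps_n)\quad\text{as }n\to\infty.
\]
Combining this with \eqref{first}, we obtain
\begin{equation}\label{match}
\limsup_{n\to\infty}\eps_n^{-1}\|u_n(m)-w_n(m)\|_X\lesssim1+m.
\end{equation}
The expansion of $w_n(m)$ and \eqref{c1} also give a constant $C_1$, independent of $m$, such that
\begin{equation}\label{ball}
u_n(m),\,w_n(m)\in B_{C_1\eps_ne^{e_0m}}\quad\text{for all large }n.
\end{equation}

\emph{Step 3 (comparison at the exit time):} Let $N_n$ be the largest integer with $C_1\eps_ne^{e_0N_n}\leq\eta$. Note that $N_n\to\infty$, and that $N_n$ does not depend on $m$. By \eqref{ball}, Theorem \ref{compare} applies to $u_n,w_n$ on $[m,N_n]$ for large $n$. It shows that $u_n(N_n),w_n(N_n)\in B_{K\eta}\subset B_{\rho_0}$. Moreover, \eqref{c2} and \eqref{match} give
\[
\limsup_{n\to\infty}\|u_n(N_n)-w_n(N_n)\|_X\lesssim\limsup_{n\to\infty}e^{e_0(N_n-m)}\eps_n(1+m)\lesssim(1+m)e^{-e_0m}.
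\]
Since $m$ is arbitrary, the left side is zero.

By the choice of $N_n$, the numbers $e^{e_0(\tau_n+N_n)}=a\eps_ne^{e_0N_n}$ are bounded above and away from zero. So $\tau_n+N_n\to\tau\in\R$ along a subsequence. Then $w_n(N_n)\to U(\tau)$ in $\dot H^1$, and $U(\tau)\in B_{\rho_0}$. Consequently $h_n:=u_n(N_n)-U(\tau)$ tends to zero in $X$. Being bounded in $\dot H^1$, it also tends to zero weakly in $\dot H^1$. Now \eqref{e1} yields
\[
\|h_n\|^2\lesssim\|h_n\|_X^2+|\langle E'(U(\tau)),h_n\rangle|\to0.
\]
This completes the proof of Theorem \ref{shadow}.\qed

\section{Proof of main result}
\emph{Proof of Theorem \ref{main}:} Let $u$ be a subcritical threshold solution with lifespan $I$. If $S_I(u)<\infty$, then $u$ is global and scatters in both directions by Lemma \ref{cauchy}(a). Assume from now on that $S_I(u)=\infty$.

By Theorem \ref{kv} and \eqref{trap}, there are times $t_n\in I$ with $\|u(t_n)\|\to\|W\|$. Apply Theorem \ref{shadow} to the solutions $u(t_n+\cdot)$. After replacing $u$ by its time reversal if necessary, we obtain $s_n\in I$, $g_n\in G$ and $\tau\in\R$ with
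\begin{equation}\label{limit}
g_nu(s_n)\to U(\tau)\quad\text{in }\dot H^1.
\end{equation}
By \eqref{Uscat} and \eqref{trap}, Lemma \ref{cauchy}(b) applies to $U(\tau+\cdot)$ on $[0,\infty)$. Since the scattering size is invariant under the symmetries, we find that $\sup I=\infty$ and
\[
S_{[s_n,\infty)}(u)\to S_{[\tau,\infty)}(U)\in(0,\infty).
\]
In particular, $S_{[s,\infty)}(u)$ is finite for every $s\in I$. It tends to $0$ as $s\to\infty$, and to $S_I(u)=\infty$ as $s\to\inf I$. Hence the times $s_n$ stay in a compact subset of $I$, and we may assume that $s_n\to s_*\in I$.

The maps $g_n$ are isometries of $\dot H^1$, so \eqref{limit} gives $g_nu(s_*)\to U(\tau)\neq0$. The parameters $\log\mu_n$ and $x_n$ of $g_n$ in \eqref{group} must be bounded, since otherwise $g_nu(s_*)$ would tend weakly to zero along a subsequence. Passing to one more subsequence, we obtain $g\in G$ with $g\,u(s_*)=U(\tau)$. By uniqueness, $u$ equals $U$, and hence $W^-$, up to symmetries. In particular $I=\R$.\qed

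\section{Appendix}
Here we prove Lemmas \ref{coer} and \ref{growth}. We use the symmetric form $b$ and the antisymmetric form $\omega$ given by
\[
b(f,g)=\langle Lf,g\rangle,\qquad\omega(f,g)=\langle if,g\rangle.
\]
Note that $b(\bar f,\bar g)=b(f,g)$. From $LY=ie_0Y$ and $L\bar Y=-ie_0\bar Y$ we get
\begin{equation}\label{bomega}
b(f,Y)=-e_0\,\omega(f,Y),\qquad b(f,\bar Y)=e_0\,\omega(f,\bar Y),\qquad Q(Y)=Q(\bar Y)=0.
\end{equation}

\emph{Proof of Lemma \ref{coer}:} By \eqref{Uasym} and \eqref{trap}, $(Y,W)\leq0$. If $(Y,W)=0$, then $Q(Y)=0$ and \eqref{pos} would give $Y\in Z$, which is impossible since $LY\neq0$. So $(Y,W)<0$, and in particular $Y+\bar Y\neq0$.

Next, $Y-\bar Y\perp W$, and $Y-\bar Y\notin Z$ because $L(Y-\bar Y)=ie_0(Y+\bar Y)\neq0$. So \eqref{pos} gives $-2b(Y,\bar Y)=Q(Y-\bar Y)>0$. Thus $\lambda$ is well defined, and
\[
\lambda(f)=\frac{b(f,\bar Y)}{b(Y,\bar Y)},\qquad\lambda(\bar f)=\frac{b(f,Y)}{b(Y,\bar Y)}.
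\]
As $L\bar Y$ is a Schwartz function, $\lambda$ is bounded on $X$. It vanishes on $Z$. Define
\[
Pf=f-\lambda(f)Y-\lambda(\bar f)\bar Y.
\]
Then $Pf$ is $b$-orthogonal to $Y$ and $\bar Y$, and $Q(f)=Q(Pf)+2b(Y,\bar Y)\lambda(f)\lambda(\bar f)$. It therefore suffices to prove the lemma when $\lambda(f)=\lambda(\bar f)=0$.

In that case choose $\beta\in\R$ so that $k=f-\beta Y$ is orthogonal to $W$. Since $b(f,Y)=Q(Y)=0$, we have $Q(k)=Q(f)$. So \eqref{pos} gives $\dist(k,Z)^2\lesssim Q(f)$. Also $|\beta|=|\lambda(k)|\lesssim\dist(k,Z)$, because $\lambda$ vanishes on $Z$. Hence $\dist(f,Z)\lesssim Q(f)^{1/2}$.\qed\vspace{2mm}

\emph{Proof of Lemma \ref{growth}:} By \eqref{modes},
\[
\Phi(t)f-e^{e_0t}\lambda(f)Y=e^{-e_0t}\lambda(\bar f)\bar Y+\Phi(t)Pf.
\]
So it suffices to show that $\Phi(t)P$ has norm $O(1+|t|)$ on $\dot H^1$ and on $L^2$, for all $t\in\R$.

Differentiating in time for $H^2$ data and using density, we see that $\Phi(t)$ preserves $b$ on $\dot H^1$ and $\omega$ on $L^2$. By \eqref{modes} and \eqref{bomega}, for $f\in\dot H^1$ the function $f(t):=\Phi(t)Pf$ stays orthogonal to $Y$ and $\bar Y$ for both $b$ and $\omega$.\vspace{2mm}

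\emph{Step 1 (the bound on $\dot H^1$):} By Lemma \ref{coer},
\[
\dist(f(t),Z)\lesssim|Q(f(t))|^{1/2}=|Q(Pf)|^{1/2}\lesssim\|f\|.
\]
For $|s|\leq1$, the operators $\Phi(s)-1$ are uniformly bounded on $\dot H^1$ and vanish on $Z$. Hence $\|f(t+s)-f(t)\|\lesssim\dist(f(t),Z)\lesssim\|f\|$. Summing over unit intervals gives $\|f(t)\|\lesssim(1+|t|)\|f\|$.\vspace{2mm}

\emph{Step 2 (the bound on $L^2$):} Let $f\in\dot H^1\cap\dot H^{-1}\subset H^1$ and $g\in H^1$. The orthogonality noted above and the invariance of $\omega$ give
\[
\omega(\Phi(t)Pf,g)=\omega(\Phi(t)Pf,Pg)=\omega(Pf,\Phi(-t)Pg)=\omega(f,\Phi(-t)Pg).
\]
By Step 1, the last expression is $O\big((1+|t|)\|f\|_{\dot H^{-1}}\|g\|\big)$. Thus $\Phi(t)P$ also has norm $O(1+|t|)$ on $\dot H^{-1}$. Regard it as a linear operator on $\R^2$-valued functions, and complexify. Interpolation between $\dot H^{-1}$ and $\dot H^1$ then gives the same bound on $L^2$.\qed

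\end{document}
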